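# Completeness Relations for the Hermitian and Pseudo-Hermitian GMV Systems with Rough Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Expansions over the adjoint solutions of the $\mathrm{GMV}_\pm$ systems are known for smooth potentials that tend rapidly to constants and have finitely many eigenvalues. We prove them for potentials that may be nowhere differentiable or discontinuous, with no assumption on limits at infinity or on the spectrum. In this generality the spectral integral is taken along complex contours and is summed by a Gaussian factor. We show that it converges in the mean for every square integrable function if and only if the potential lies in the Besov space $B^{1/2}_{2,\infty}$. For potentials of bounded variation no summation is needed, and the known expansions are recovered as special cases.

## 1 Introduction

This paper concerns the linear problem

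$$
(\mathrm i\partial_x-\lambda S)\psi=0,\qquad S=\begin{pmatrix}0&u&v\\ \epsilon u^*&0&0\\ v^*&0&0\end{pmatrix},\qquad \epsilon|u|^2+|v|^2=1,\quad \epsilon=\pm1. \tag{1}
$$

The Hermitian case $\epsilon=1$ is due to Gerdjikov, Mikhailov and Valchev [1]. The case $\epsilon=-1$ is its pseudo-Hermitian counterpart, and the two are called the $\mathrm{GMV}_\pm$ systems. Their adjoint solutions $\mathbf e^\pm_\alpha$ are the eigenfunctions of the recursion operators. The inverse scattering transform becomes a generalized Fourier transform through the completeness relation

$$
Z(x)=\frac1{2\pi}\int_{-\infty}^{\infty}\sum_{\alpha>0}\Big[\mathbf e^+_\alpha\langle\!\langle \mathbf e^+_{-\alpha},[S,Z]\rangle\!\rangle-\mathbf e^-_{-\alpha}\langle\!\langle \mathbf e^-_{\alpha},[S,Z]\rangle\!\rangle\Big]\mathrm d\lambda . \tag{2}
$$

Relations of this kind go back to Kaup [5], and were developed for generalized Zakharov–Shabat systems in [6, 7]. For $\mathrm{GMV}_+$ with special boundary values they appear in [2]. Yanovski and Valchev [3] proved (2) for both signs of $\epsilon$, for smooth potentials with arbitrary constant limits and no discrete spectrum. In [4] they added finitely many eigenvalues.

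The proofs in [3, 4] pass to the canonical gauge, whose potential is built from $S_x$. They therefore stop at differentiable $S$, although neither (1) nor (2) contains a derivative of $S$. The spectral theory of systems with measure coefficients [9] does not fill this gap. It requires a non-negative weight, and the weight $\operatorname{ad}_S$ is indefinite.

We work directly with (1) and obtain the following for both signs of $\epsilon$.

a) A summed form of (2) holds for all bounded uniformly continuous potentials, and for potentials with jumps that obey an explicit algebraic condition (Theorem 4.1). Infinitely many eigenvalues and spectral singularities are allowed, and $S$ need not have limits at infinity.

b) This expansion converges in $L^2(I)$ for all $Z\in L^2(I)$ **if and only if** $\int_I|S(x+s)-S(x)|^2\mathrm dx=O(|s|)$ (Theorem 5.1). So it tolerates jumps, but fails for some potentials that are Hölder continuous of every order below $1/2$.

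c) For potentials of bounded variation the expansion converges without summation (Theorem 6.1). This contains the completeness relations of [3, 4].

Several of the tools are borrowed. Contour integration of a Green function is the method of [5–7]. The analytic solutions of Beals and Coifman [8] are replaced here by exponential dichotomies [10]. Our projectors $P_j$ are diagonal values of Green functions, which are used at low regularity in [11] and for non-decaying Zakharov–Shabat potentials in [12]. Moving the contour away from spectral singularities is an idea used by Zhou [13], and the summation method is that of Abel and Lidskii [14]. To our knowledge, statements a)–c) are new.

## 2 Algebraic Preliminaries

We mostly keep the notation of [3]. On $\mathrm{sl}(3,\mathbb C)$ put $\langle X,Y\rangle=6\operatorname{tr}XY$ and $\langle\!\langle X,Y\rangle\!\rangle=\int\langle X,Y\rangle\,\mathrm dx$. A root is a pair $\alpha=(j,k)$ with $j\ne k$. It is positive if $j<k$, and $E_\alpha=e_{jk}/\sqrt6$. One has $S=gJ_0g^{-1}$ with $J_0=\operatorname{diag}(1,0,-1)$ and

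$$
g=\frac1{\sqrt2}\begin{pmatrix}1&0&-1\\ \epsilon u^*&\sqrt2v&\epsilon u^*\\ v^*&-\sqrt2u&v^*\end{pmatrix},\qquad g^{-1}=\frac1{\sqrt2}\begin{pmatrix}1&u&v\\0&\sqrt2v^*&-\sqrt2\epsilon u^*\\-1&u&v\end{pmatrix}.
$$

The eigenprojectors of $S$ are $\Pi_j=ge_{jj}g^{-1}$, so $S=\Pi_1-\Pi_3$. The map $\pi_SY=Y-\sum_j\Pi_jY\Pi_j$ projects onto the space $\mathfrak h_S^\perp$, on which $\operatorname{ad}_S$ is invertible. Functions denoted by $Z$ always take values in $\mathfrak h_S^\perp$.

Let $H=\operatorname{diag}(-1,1,1)$ and $Q=\operatorname{diag}(1,\epsilon,1)$. The two reductions are $h(Y)=HYH$ and $\sigma(Y)=-QY^\dagger Q$. Both send $S$ to $-S$ and commute with $\pi_S$. Let $U(x,y,\lambda)$ be the matrix solution of (1) with $U(y,y,\lambda)=1$. For bounded $S$ it is entire in $\lambda$, and

$$
|U|\le \mathrm e^{C|\lambda||x-y|},\qquad U(x,y,-\lambda)=HU(x,y,\lambda)H,\qquad QU(x,y,\lambda)^\dagger Q=U(y,x,\lambda^*). \tag{3}
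$$

**Definition 2.1.** A bounded potential is *admissible* if it satisfies two conditions.

(A) For each $\delta>0$ there are a finite set $\Xi\subset\mathbb R$ and $r>0$ such that $|S(x)-S(y)|\le\delta$ whenever $0<y-x\le r$ and $[x,y]\cap\Xi=\emptyset$.

(B) For all $x$,
$$\kappa(x):=\tfrac12\big(1+\epsilon u(x+)u^*(x-)+v(x+)v^*(x-)\big)\neq0 .$$

Condition (A) implies that one-sided limits exist and that there are at most countably many discontinuities. We take $S$ right-continuous. Every uniformly continuous potential satisfies (A). So does every potential with finite one-sided limits at all points including $\pm\infty$, in particular every potential of bounded variation.

The number $\kappa(x)$ is both the $(1,1)$ and the $(3,3)$ entry of $g^{-1}(x+)g(x-)$. It equals $1$ at points of continuity. For $\epsilon=1$, condition (B) forbids only the jump from $(u,v)$ to $(-u,-v)$. Together, (A) and (B) give $\inf|\kappa|>0$.

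From now on $S$ is admissible, $\theta$ is the Heaviside function, and $c,C$ are positive constants depending on $S$.

## 3 The $\mathrm{GMV}_\pm$ System and its Fundamental Solutions

For $\rho_0\ge 1$ let $\Omega_\pm=\{|\lambda|\ge\rho_0,\ \pm\operatorname{Im}\lambda\ge|\lambda|/2\}$ and $\Omega=\Omega_+\cup\Omega_-$. The local oscillation of $S$ is measured by

$$
m(x,\rho)=\rho\int_{-\infty}^\infty \mathrm e^{-\rho|s|/4}|S(x+s)-S(x)|\,\mathrm ds .
$$

This function is bounded, and tends to $0$ as $\rho\to\infty$ at each point of continuity of $S$.

**Lemma 3.1.** *Let $\rho_0$ be large, $\lambda\in\Omega$ and $\mu=\pm\frac12$. There is a unique family of projectors $W_\mu(x,\lambda)$ such that $W_\mu(x)U(x,y)=U(x,y)W_\mu(y)$ and the kernel*

$$
G_\mu(x,y)=\mathrm e^{\mathrm i\lambda\mu(x-y)}U(x,y)\big(\theta(x-y)-W_\mu(y)\big)
$$

*satisfies $|G_\mu|\le C\mathrm e^{-|\operatorname{Im}\lambda||x-y|/4}$. The constant is independent of $\lambda$, and $W_\mu$ is holomorphic in $\lambda$.*

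*Proof.* By (3) we may assume $\tau=\operatorname{Im}\lambda>0$. Put $\mathcal D=\partial_x+\mathrm i\lambda(S-\mu)$.

*Model potentials.* A model is either a constant $S(x_0)$, or the step equal to $S(x_0-)$ to the left of $x_0$ and to $S(x_0+)$ to the right. For a constant the lemma is clear, with decay rate $\tau/2$.

For a step, let $\Pi^\pm$ be the spectral projectors of $S(x_0\pm)$ for the eigenvalues greater than $\mu$. By (B) there is a projector $W$ onto $\operatorname{ran}\Pi^-$ along $\ker\Pi^+$. Explicitly,

$$
W=|\kappa|^{-2}\Pi_1(x_0-)\Pi_1(x_0+)\quad(\mu=\tfrac12),\qquad 1-W=|\kappa|^{-2}\Pi_3(x_0+)\Pi_3(x_0-)\quad(\mu=-\tfrac12).
$$

It satisfies

$$
W=\Pi^++(1-\Pi^+)W\Pi^+=\Pi^-+\Pi^-W(1-\Pi^-)=\Pi^-W\Pi^+,
$$
$$
1-W=(1-\Pi^+)(1-W)(1-\Pi^-).
$$

Take $W_\mu(x_0)=W$. Use these four identities respectively for $x,y>x_0$, for $x,y<x_0$, for $x<x_0<y$ and for $y<x_0<x$. They bound the kernel by $C\mathrm e^{-\tau|x-y|/2}$, with one constant for all models.

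*Inversion of $\mathcal D$.* Let $\delta>0$. By (A) there is $r>0$ such that each $y$ has a model $S^y$, depending measurably on $y$, with $|S-S^y|\le\delta$ almost everywhere on $(y-r,y+r)$. Let $K(x,y)$ be the kernel of the model $S^y$, evaluated at $(x,y)$. Then $\mathcal DK=1+\mathcal E$, where

$$
\mathcal E(x,y)=\mathrm i\lambda\big(S(x)-S^y(x)\big)K(x,y),\qquad |\mathcal E|\le C\tau\big(\delta+\mathrm e^{-\tau r/8}\big)\mathrm e^{-3\tau|x-y|/8}.
$$

The convolution of $\tau\mathrm e^{-3\tau|x|/8}$ with $\mathrm e^{-\tau|x|/4}$ is at most $C\mathrm e^{-\tau|x|/4}$. Choose $\delta$ small and then $\rho_0$ large. The Neumann series for $K(1+\mathcal E)^{-1}$ gives a right inverse of $\mathcal D$ on $L^\infty$, with kernel bounded by $C\mathrm e^{-\tau|x-y|/4}$.

Using the model $S^x$ in place of $S^y$ gives $K'\mathcal D=1+\mathcal E'$ on bounded Lipschitz functions, with the same bound for $\mathcal E'$. So $\mathcal D$ is also injective there. Thus $\mathcal D^{-1}$ exists, and it is holomorphic in $\lambda$.

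*The projectors.* Let $X_\pm(y)$ consist of the values at $y$ of the solutions of $\mathcal Dw=0$ that are bounded near $\pm\infty$. By injectivity, $X_+\cap X_-=0$.

Given $\xi\in\mathbb C^3$, let $f$ equal the solution with value $\xi$ at $y$ on the interval $(y,y+1)$, and zero elsewhere. Then $w=\mathcal D^{-1}f$ has $w(y)\in X_-$ and $w(y)+\xi\in X_+$. Hence $\mathbb C^3=X_-\oplus X_+$. The projector onto $X_-$ along $X_+$ is $W_\mu(y)\xi=-w(y)$, which is holomorphic in $\lambda$.

For compactly supported $f$, the integral $\int G_\mu f\,\mathrm dy$ is a bounded solution of $\mathcal Dw=f$. So $G_\mu$ is the kernel of $\mathcal D^{-1}$ and obeys the bound. Conversely, the bound forces $\operatorname{ran}W_\mu\subset X_-$ and $\ker W_\mu\subset X_+$, which gives uniqueness. ∎

Let $\lambda\in\Omega_+$. The description of $X_\pm$ shows that $\operatorname{ran}W_{1/2}\subset\operatorname{ran}W_{-1/2}$ and $\ker W_{-1/2}\subset\ker W_{1/2}$. Therefore

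$$
P_1=W_{1/2},\qquad P_2=W_{-1/2}-W_{1/2},\qquad P_3=1-W_{-1/2}
$$

are bounded, mutually annihilating projectors. They solve $\mathrm i\partial_xP_j=\lambda[S,P_j]$. We define them on $\Omega_-$ by the first of the relations

$$
P_j(x,-\lambda)=HP_{4-j}(x,\lambda)H,\qquad P_j(x,\lambda^*)=QP_j(x,\lambda)^\dagger Q. \tag{4}
$$

The second follows from (3), because uniqueness gives $W_\mu(\lambda^*)=1-QW_\mu(\lambda)^\dagger Q$.

Fix $x$, and let $G^0_\mu$, $W^0_\mu$ belong to the constant potential $S(x)$. Integrating $\partial_y[G_\mu(x,y)G^0_\mu(y,x)]$ over $y\ne x$ gives

$$
W_\mu(x)-W^0_\mu=\mathrm i\lambda\int G_\mu(x,y)\big(S(y)-S(x)\big)G^0_\mu(y,x)\,\mathrm dy .
$$

Consequently

$$
|P_j(x,\lambda)-\Pi_j(x)|\le Cm(x,|\lambda|). \tag{5}
$$

The rank of $P_j$ does not depend on $x$ or $\lambda$, so by (5) it equals one. Hence there are fundamental solutions $\chi^\pm$ of (1), for $\lambda\in\Omega_\pm$, with $P_j=\chi^\pm e_{jj}(\chi^\pm)^{-1}$. For the potentials of [3], uniqueness shows that they are the usual fundamental analytic solutions, up to the normalization of columns. The adjoint solutions are

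$$
\mathbf e^\pm_\alpha=\pi_S\big(\chi^\pm E_\alpha(\chi^\pm)^{-1}\big).
$$

Introduce the maps $\mathcal U_{jk}(x,y,\lambda)Y=U(x,y)P_j(y)YP_k(y)U(y,x)$. For $\alpha=(j,k)$,

$$
\mathbf e_\alpha(x)\langle\!\langle\mathbf e_{-\alpha},[S,Z]\rangle\!\rangle=\pi_S(x)\int\mathcal U_{jk}(x,y)[S,Z](y)\,\mathrm dy , \tag{6}
$$

so the normalization plays no role.

Suppose that $(k-j)(y-x)\operatorname{Im}\lambda>0$, and take $\mu$ between the eigenvalues $2-j$ and $2-k$. Then $\mathcal U_{jk}Y=-G_\mu(x,y)P_j(y)YP_k(y)G_\mu(y,x)$. This gives the first of the relations

$$
|\mathcal U_{jk}|\le C\mathrm e^{-|\lambda||x-y|/4}\quad\text{if }(k-j)(y-x)\operatorname{Im}\lambda>0,\qquad \mathcal U_{jj}Y=P_j(x)\operatorname{tr}\big(P_j(y)Y\big). \tag{7}
$$

The second holds because $P_j$ has rank one.

## 4 Completeness Relations for the $\mathrm{GMV}_\pm$ System

For integrable $Z$ with compact support put

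$$
\Phi^\pm(\lambda)Z=\sum_{\alpha>0}\mathbf e^\pm_{\pm\alpha}\langle\!\langle\mathbf e^\pm_{\mp\alpha},[S,Z]\rangle\!\rangle .
$$

The integrand of (2) is $(\Phi^+-\Phi^-)Z$. Let $\Gamma_\pm$ be the boundary of $\Omega_\pm$, oriented from left to right. For $t>0$ define the summed expansion

$$
T_tZ=\frac1{2\pi}\int_{\Gamma_+}\mathrm e^{-t\lambda^2}\Phi^+Z\,\mathrm d\lambda-\frac1{2\pi}\int_{\Gamma_-}\mathrm e^{-t\lambda^2}\Phi^-Z\,\mathrm d\lambda . \tag{8}
$$

The integrals converge by (3), since $\operatorname{Re}\lambda^2=|\lambda|^2/2$ on the rays of $\Gamma_\pm$.

There is a second expansion $T'_t$, in which the superscripts $+$ and $-$ and the two contours are exchanged. It is (8) for the reflected potential $S(-x)$, whose projectors are $P_j(-x,-\lambda)$. Everything we prove for $T_t$ therefore holds for $T_t'$.

Consider the Green function

$$
\mathcal G(x,y,\lambda)=\sum_{(k-j)\operatorname{Im}\lambda>0}\mathcal U_{jk}-\theta(x-y)\operatorname{Ad}U(x,y),
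$$

and the operator $\mathcal R(\lambda)Z=\pi_S\int\mathcal G[S,Z]\,\mathrm dy$. Since $\operatorname{Ad}U=\sum_{j,k}\mathcal U_{jk}$, (7) gives

$$
\mathcal G=\mathcal G_0-\theta(x-y)\sum_j\mathcal U_{jj},\qquad|\mathcal G_0|\le C\mathrm e^{-|\lambda||x-y|/4}. \tag{9}
$$

Accordingly $\mathcal R=\mathcal R_0-\mathcal V$, where

$$
\mathcal VZ(x)=\sum_jd_j(x)\int_{-\infty}^x\operatorname{tr}\big(d_j[S,Z]\big)\mathrm dy,\qquad d_j=\pi_SP_j,\qquad |d_j|\le Cm(x,|\lambda|). \tag{10}
$$

**Remark 4.1.** The function $X=\int\mathcal G[S,Z]\,\mathrm dy$ solves $\mathrm iX_x=\lambda[S,X]-\mathrm i[S,Z]$ and vanishes at $-\infty$. For the potentials of [3], eliminating its Cartan part gives $(\lambda-\tilde\Lambda_-)\mathcal R(\lambda)Z=\mathrm iZ$, where $\tilde\Lambda_-$ is the recursion operator of [3]. Thus $-\mathrm i\mathcal R$ extends the resolvent of the recursion operator to potentials without derivatives. This interpretation is not used below.

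By (6), $\Phi^\pm Z-\mathcal RZ$ is one and the same entire function of exponential type for both signs. By Cauchy's theorem it does not contribute to (8). With $\Gamma=\Gamma_+-\Gamma_-$ we get

$$
T_tZ=\frac1{2\pi}\int_\Gamma\mathrm e^{-t\lambda^2}\mathcal R(\lambda)Z\,\mathrm d\lambda . \tag{11}
$$

For $t\le1$ we may replace $\Gamma$ by $\Gamma/\sqrt t$. Since $\int_\Gamma \mathrm e^{-z^2}\mathrm dz/z=-2\pi\mathrm i$,

$$
T_tZ-Z=\frac1{2\pi}\int_\Gamma\mathrm e^{-z^2}\Big[\lambda\mathcal R(\lambda)Z-\mathrm iZ\Big]_{\lambda=z/\sqrt t}\frac{\mathrm dz}z . \tag{12}
$$

**Theorem 4.1.** *Let $S$ be admissible. Let $Z=\pi_SF$, where $F:\mathbb R\to\mathrm{sl}(3,\mathbb C)$ has bounded variation and compact support. Then $|T_tZ|\le C\operatorname{Var}F$ almost everywhere for $t\le1$, and*

$$
\lim_{t\to0}T_tZ(x)=Z(x)
$$

*at every point where $S$ and $F$ are continuous.*

*Proof.* We have $[S,Z]=[S,F]$. Moreover $\partial_y\mathcal G=\mathrm i\lambda\,\mathcal G\operatorname{ad}_{S(y)}$ for $y\neq x$, and $\mathcal G(x,x+)-\mathcal G(x,x-)$ is the identity. At a point of continuity of $F$, integration by parts gives

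$$
\lambda\mathcal R(\lambda)Z(x)-\mathrm iZ(x)=\mathrm i\pi_S(x)\int\mathcal G(x,y,\lambda)\,\mathrm dF(y). \tag{13}
$$

By (9) and (10), the right side is bounded by

$$
C\int\mathrm e^{-|\lambda||x-y|/4}|\mathrm dF(y)|+Cm(x,|\lambda|)\operatorname{Var}F. \tag{14}
$$

This is at most $C\operatorname{Var}F$, and tends to zero as $|\lambda|\to\infty$ at the stated points. Dominated convergence in (12) finishes the proof. ∎

**Corollary 4.1.** *Let $Z$ be integrable with compact support. Then $[S,T_tZ]\to[S,Z]$ in the sense of distributions. In particular, the expansion coefficients determine $Z$.*

*Proof.* For a test function $F$, (8) gives $\langle\!\langle T_tZ,[S,F]\rangle\!\rangle=-\langle\!\langle T_t'\pi_SF,[S,Z]\rangle\!\rangle$. By Theorem 4.1 the right side tends to $-\langle\!\langle F,[S,Z]\rangle\!\rangle=\langle\!\langle Z,[S,F]\rangle\!\rangle$. ∎

The reductions act on these expansions as in the smooth case. From (3), (4) and (6),

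$$
h\,\Phi^+(\lambda)=-\Phi^-(-\lambda)\,h,\qquad\sigma\,\Phi^+(\lambda)=-\Phi^-(\lambda^*)\,\sigma .
$$

So $h$ and $\sigma$ permute the four quarters of $\Gamma$, and we obtain the following extension of the reduced expansions of [3].

**Corollary 4.2.** *Let $hZ=\eta_1Z$ and $\sigma Z=\eta_2Z$ with $\eta_1,\eta_2=\pm1$. Let $\Gamma_1$ be the part of $\Gamma_+$ in the first quadrant. Then*

$$
T_tZ=\frac1{2\pi}(1+\eta_1h)(1+\eta_2\sigma)\int_{\Gamma_1}\mathrm e^{-t\lambda^2}\sum_{\alpha>0}\mathbf e^+_\alpha\langle\!\langle\mathbf e^+_{-\alpha},[S,Z]\rangle\!\rangle\,\mathrm d\lambda .
$$

## 5 Convergence in the Mean. The Regularity Threshold

Let $I$ be an interval, and let $\|\cdot\|$ be the norm of $L^2(I)$. Let $\mathcal H_I$ be the space of square integrable functions on $I$ with values in $\mathfrak h_S^\perp$, extended by zero. By restriction to $I$ we regard $T_t$ and $\mathcal R$ as operators on $\mathcal H_I$. Put $\omega(s)=\|S(\cdot+s)-S\|$. In this section constants may also depend on $I$.

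**Theorem 5.1.** *For admissible $S$ and bounded $I$, the following are equivalent:*

*(i) $\|T_tZ-Z\|\to0$ as $t\to0$, for every $Z\in\mathcal H_I$;*

*(ii) $\sup_{0<t\le1}\|T_t\|<\infty$;*

*(iii) $\omega(s)\le C|s|^{1/2}$ for $|s|\le1$, that is, $S\in B^{1/2}_{2,\infty}(I)$.*

*If (iii) holds with $I=\mathbb R$, then $T_t$ extends to $\mathcal H_{\mathbb R}$ and (i), (ii) hold there.*

*Proof.* Assume (iii), with $I$ bounded or $I=\mathbb R$. Then $\omega(s)\le C(|s|^{1/2}+|s|)$ for all $s$, and Minkowski's inequality gives $\|m(\cdot,\rho)\|\le C\rho^{-1/2}$ for $\rho\ge\rho_0$. Hence

$$
\|\mathcal V(\lambda)\|\le C\sum_j\|d_j\|^2\le C/|\lambda| .
$$

For every admissible $S$, Young's inequality gives $\|\mathcal R_0(\lambda)\|\le C/|\lambda|$. Now (12) yields (ii).

The functions $\pi_SF$, with $F$ smooth and compactly supported in $I$, are dense in $\mathcal H_I$. For bounded $I$ their expansions converge in norm by Theorem 4.1. For $I=\mathbb R$ they converge because under (iii) the norm of (14) is $O(|\lambda|^{-1/2})$. So (ii) implies (i). The converse is the Banach–Steinhaus theorem.

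It remains to derive (iii) from (ii). Let $\rho$ be large, and put

$$
P_j^\pm=P_j(x,\pm\mathrm i\rho),\qquad N_j=\tfrac12(P_j^+-P_j^-),\qquad B_j=\tfrac12(P_j^++P_j^-).
$$

We omit the index $j$ when referring to the whole triple, and use Euclidean norms of the matrix entries. Set

$$
a(\rho)=\|N\|,\qquad b(\rho)=\|\pi_SB\| .
$$

The aim is to prove $a=O(\rho^{-1/2})$ and to deduce (iii) from this.

*Step 1: a kernel of finite rank.* Since $I$ is bounded, $\|\mathcal R(\lambda)\|\le C$ on $\Omega$. So (11) gives $\|T_t\|\le C\mathrm e^{t\rho_0^2}$ for $t\ge1$. For $\rho\ge2\rho_0$, taking residues in $\Omega_\pm$,

$$
\rho^2\int_0^\infty\mathrm e^{-\rho^2t}T_t\,\mathrm dt=\frac1{2\pi}\int_\Gamma\frac{\rho^2\,\mathcal R(\lambda)}{\rho^2+\lambda^2}\,\mathrm d\lambda=\frac\rho2\big(\mathcal R(\mathrm i\rho)-\mathcal R(-\mathrm i\rho)\big).
$$

By (ii) the left side is bounded uniformly in $\rho$. Therefore $\|\mathcal V(\mathrm i\rho)-\mathcal V(-\mathrm i\rho)\|\le C/\rho$.

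Since $\operatorname{ad}_S$ is boundedly invertible on $\mathcal H_I$, this bounds a bilinear form on $\mathcal H_I$. With respect to the trace pairing, its kernel is $2\theta(x-y)\mathcal K(x,y)$, where

$$
\mathcal K(x,y)=\sum_j\big[\pi_SN_j(x)\otimes\pi_SB_j(y)+\pi_SB_j(x)\otimes\pi_SN_j(y)\big].
$$

The kernel $\mathcal K$ is symmetric, so adding the transposed form removes the factor $\theta$. The resulting form has rank at most six, and its Hilbert–Schmidt norm is comparable to its norm. Thus

$$
\|\mathcal K\|_{L^2(I\times I)}\le C/\rho . \tag{15}
$$

*Step 2: if $a$ is large, then $b$ is much smaller than $a$.* Let $\delta>0$ be small. Constants written $C$ do not depend on $\delta$. Apply (A) with $\delta/16$. It gives

$$
m(x,\rho)\le\delta/2+C\exp\big(-\rho\min(r,\operatorname{dist}(x,\Xi))/4\big).
$$

So for large $\rho$, the set $I_0=\{x\in I:m(x,\rho)\le\delta\}$ satisfies $|I\setminus I_0|\le C_\delta/\rho$.

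On $I_0$, (5) allows us to write

$$
g^{-1}P^\pm_jg=(1+w^\pm)e_{jj}(1+w^\pm)^{-1}
$$

with off-diagonal $w^\pm=O(\delta)$. Indeed, the $j$-th column of $1+w^\pm$ is the $j$-th column of the left side divided by its $j$-th entry. Put $\nu=\frac12(w^+-w^-)$ and $\beta=\frac12(w^++w^-)$. Taylor's formula gives

$$
g^{-1}N_jg=[\nu,e_{jj}]+O(\delta|\nu|),\qquad g^{-1}(B_j-\Pi_j)g=[\beta,e_{jj}]+O(\delta|\nu|+\delta|\beta|). \tag{16}
$$

In the frame $g$, the projector $\pi_S$ takes the off-diagonal part. The leading term of the $(kl,k'l')$ entry of $\mathcal K$ is therefore

$$
\big(\nu_{kl}(x)\beta_{k'l'}(y)+\beta_{kl}(x)\nu_{k'l'}(y)\big)\sum_j(\delta_{jl}-\delta_{jk})(\delta_{jl'}-\delta_{jk'}).
$$

The last sum is the scalar product of two roots of $\mathrm{sl}(3,\mathbb C)$. It equals $\pm1$ or $\pm2$, and never $0$. With the norms of $\nu$ and $\beta$ taken on $I_0$,

$$
\|\nu\otimes\beta+\beta\otimes\nu\|^2=2\|\nu\|^2\|\beta\|^2+2|(\nu,\beta)|^2\ge2\|\nu\|^2\|\beta\|^2 .
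$$

The error terms in (16) contribute at most $C\delta\|\nu\|(\|\nu\|+\|\beta\|)$ to the norm of $\mathcal K$ on $I_0\times I_0$. For small $\delta$, (15) thus gives

$$
\|\nu\|\,\|\beta\|\le C/\rho+C\delta\|\nu\|^2 . \tag{17}
$$

Choose $L\ge1/\delta$ so large that, whenever $a\ge L\rho^{-1/2}$, the set $I\setminus I_0$ contributes at most $\delta a$ to each of $a$, $b$ and $\||N|^2\|$. This is possible because the functions involved are bounded and $|I\setminus I_0|\le C_\delta/\rho$. For such $\rho$, (16) gives $ca\le\|\nu\|\le Ca$. Then (17) gives $\|\beta\|\le C\delta a$. Using (16) once more,

$$
a\ge L\rho^{-1/2}\quad\Longrightarrow\quad b+\big\||N|^2\big\|+\rho^{-1/2}\le C\delta a . \tag{18}
$$

*Step 3: dependence on $\rho$.* Let $M_j^\pm=\rho\,\partial_\rho P_j^\pm$. These functions are bounded by Cauchy's estimate. From $\partial_xP^\pm=\pm\rho[S,P^\pm]$ we get $\partial_xN=\rho[S,B]$, and then

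$$
\begin{aligned}
\partial_x(M^\pm\pm N)&=\pm\rho[S,M^\pm\pm N]\pm2\rho[S,B],\\
\partial_x(M^+-N)&=\rho[S,M^+-N]+2\rho[S,N].
\end{aligned} \tag{19}
$$

Put $\pi_\pm X=X-\sum_kP_k^\pm XP_k^\pm$. Suppose that $X$ and $f$ are bounded and $\partial_xX=\pm\rho[S,X]+\rho f$. For $j\ne k$,

$$
(P^\pm_jXP^\pm_k)(x)=\mathcal U_{jk}(x,y)X(y)+\rho\int_y^x\mathcal U_{jk}(x,s)f(s)\,\mathrm ds .
$$

Send $y$ to infinity in the direction in which (7) gives decay. This yields

$$|\pi_\pm X(x)|\le C\rho\int\mathrm e^{-\rho|x-s|/4}|f(s)|\,\mathrm ds.$$

Splitting the integral into $I$ and its complement,

$$
\|\pi_\pm X\|\le C\|f\|+C\rho^{-1/2}\sup|f| .
$$

Differentiating $P_jP_k=\delta_{jk}P_k$ in $\rho$ shows that $\pi_\pm M^\pm=M^\pm$. Also $[S,B]=[S,\pi_SB]$. Hence (19) implies

$$
\|M^\pm\pm\pi_\pm N\|\le C(b+\rho^{-1/2}),\qquad\|M^+\|\le C(a+\rho^{-1/2}). \tag{20}
$$

Next we compare $\pi_\pm N$ with $N$. For $k\ne j$,

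$$
P_k^+N_jP_k^+=-\tfrac12P_k^+P_j^-P_k^+=-2N_kP_j^-N_k .
$$

The term $k=j$ reduces to these because $\sum_jN_j=0$. The same argument applies to $P^-$. Thus $|N-\pi_\pm N|\le C|N|^2$. Since $\rho\,\partial_\rho N=\frac12(M^+-M^-)$, the first bound in (20) gives

$$
\|\rho\,\partial_\rho N+N\|\le C\big(b+\big\||N|^2\big\|+\rho^{-1/2}\big). \tag{21}
$$

*Step 4: conclusion.* By (18) we can fix $\delta$ so small that the right side of (21) is at most $a/2$ whenever $\rho a^2\ge L^2$. At every such large $\rho$,

$$
\partial_\rho(\rho a^2)=a^2+2\operatorname{Re}(N,\rho\,\partial_\rho N)\le a^2-2a^2+a^2=0 .
$$

Therefore $\rho a^2$ stays bounded as $\rho\to\infty$. The second bound in (20) now gives $\|\partial_\rho P^+\|\le C\rho^{-3/2}$. By (5), $P^+\to\Pi$ in $L^2(I)$. Integrating from $\rho$ to infinity, we obtain $\|P^+-\Pi\|\le C\rho^{-1/2}$.

The function $S_\rho=P_1^+-P_3^+$ therefore satisfies

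$$
\|S_\rho-S\|\le C\rho^{-1/2},\qquad\|\partial_xS_\rho\|=\rho\,\|[S,S_\rho-S]\|\le C\rho^{1/2}.
$$

The points $x\in I$ with $x+s\notin I$ have measure at most $|s|$. Hence

$$\omega(s)\le2\|S_\rho-S\|+|s|\,\|\partial_xS_\rho\|+C|s|^{1/2}.$$

Taking $\rho=1/|s|$ proves (iii) for small $s$. For the remaining $s$ it is trivial. ∎

Condition (iii) holds for every potential of bounded variation and, on bounded intervals, for every potential that is Hölder continuous of order $1/2$. The exponent cannot be lowered.

**Corollary 5.1.** *For either sign of $\epsilon$ there is a potential, constant outside $I=[0,2\pi]$ and Hölder continuous of every order below $1/2$, such that $\sup_{0<t\le1}\|T_tZ\|=\infty$ for some $Z\in\mathcal H_I$.*

*Proof.* Take $u=0$ and $v=\mathrm e^{\mathrm i\gamma}$, where $\gamma(x)=\sum_{k\ge1}k2^{-k/2}\sin(2^kx)$ on $I$ and $\gamma=0$ elsewhere. This potential has the stated regularity and is admissible. For $s=\pi2^{-k}$ with $k$ large, Parseval's identity gives $\omega(s)^2\ge ck^2s-Cs$. So (iii) fails, and hence (ii) fails. The Banach–Steinhaus theorem provides $Z$. ∎

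## 6 Application. Expansions along the Real Axis

When the potential has limits at infinity in a suitable sense, the contours can be moved towards the real axis. Let $\tau=\operatorname{Im}\lambda\ge0$. We use column solutions $\varphi,\psi$ of (1), and row solutions $\hat\varphi,\hat\psi$ of $-\mathrm i\partial_x\hat\varphi=\lambda\hat\varphi S$. They are normalized by

$$
\mathrm e^{\mathrm i\lambda x}\varphi\to g_-e_1,\quad \mathrm e^{\mathrm i\lambda x}\hat\varphi\to e_3^Tg_-^{-1}\quad(x\to-\infty),
$$
$$
\mathrm e^{-\mathrm i\lambda x}\psi\to g_+e_3,\quad \mathrm e^{-\mathrm i\lambda x}\hat\psi\to e_1^Tg_+^{-1}\quad(x\to+\infty),
$$

where $g_\pm$ correspond to the limiting values $S_\pm$. In the two cases treated below these solutions exist. They are holomorphic for $\tau>0$, continuous for $\tau\ge0$, and satisfy

$$
|\varphi|,|\hat\varphi|\le A(\lambda)\mathrm e^{\tau x},\qquad|\psi|,|\hat\psi|\le A(\lambda)\mathrm e^{-\tau x}. \tag{22}
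$$

The products $D_1=\hat\psi\varphi$ and $D_3=\hat\varphi\psi$ do not depend on $x$. They are the two corner principal minors of the transition matrix. Put $D=D_1D_3$. Its non-real zeros and their negatives form the discrete spectrum, and its real zeros give the spectral singularities.

For $\lambda\in\Omega_+$, (22) shows that $\varphi$ spans $\operatorname{ran}P_1$ and $\psi$ spans $\operatorname{ran}P_3$. It also shows that $\hat\psi$ annihilates $\ker P_1$ and $\hat\varphi$ annihilates $\ker P_3$. Hence $D\neq0$ on $\Omega_+$, and

$$
P_1=\frac{\varphi\hat\psi}{D_1},\qquad P_2=\frac{(\hat\psi\times\hat\varphi)(\varphi\times\psi)}{D},\qquad P_3=\frac{\psi\hat\varphi}{D_3}.
$$

In $P_2$ the first vector product is read as a column and the second as a row. Since $\operatorname{tr}S=0$, they are again solutions.

These formulas continue $P_j$, $\Phi^+$ and $\mathcal G$ to the closed upper half-plane, away from the zeros of $D$. There

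$$
|\mathcal U_{jk}|\le CA^8|D|^{-2}\mathrm e^{\tau(k-j)(x-y)},\qquad|\mathcal G|\le CA^8|D|^{-2}. \tag{23}
$$

The lower half-plane is covered by (4). For real $\lambda$ one has $\Phi^+-\Phi^-=\mathcal R(\lambda+\mathrm i0)-\mathcal R(\lambda-\mathrm i0)$.

**Remark 6.1.** Condition (B) cannot be dropped from our results. For a single step one finds $D\equiv|\kappa|^2$. Suppose that $\chi\mathrm e^{\mathrm i\lambda J_0x}$ and its inverse are bounded for some $\lambda$ with $\tau>0$. Then the first column of $\chi$ is proportional to $\varphi$, and the first row of $\chi^{-1}$ to $\hat\psi$, so $D_1\ne0$. A step with $\kappa=0$ therefore has no fundamental analytic solution.

### 6.1 Potentials of Bounded Variation

Let $S$ have bounded variation on $\mathbb R$. Then $\mathrm dq=\mathrm d(g^{-1})(x)\,g(x-)$ is a finite matrix measure. The vector $\xi=\mathrm e^{\mathrm i\lambda x}g^{-1}\varphi$ is determined by

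$$
\xi(x)=e_1+\int_{(-\infty,x]}\mathrm e^{-\mathrm i\lambda(J_0-1)(x-s)}\,\mathrm dq(s)\,\xi(s-).
$$

The exponential has norm at most one, so iteration gives $|\xi|\le\exp|q|(\mathbb R)$. The other three solutions are built in the same way. Thus (22) holds with constant $A$. The same iteration, started at a finite point, gives $|U(x,y)|\le C\mathrm e^{|\operatorname{Im}\lambda||x-y|}$.

Now let $\tau\to\infty$. All limits below are uniform in $\operatorname{Re}\lambda$. The second and third components of $\xi(x-)$ are bounded by $C\int_{(-\infty,x)}\mathrm e^{-\tau(x-s)}|\mathrm dq(s)|$, which tends to zero for each $x$. By dominated convergence and Gronwall's inequality, the first component tends to the solution of

$$\xi^0(x)=1+\int_{(-\infty,x]}\xi^0(s-)\,\mathrm dq_{11}(s).$$

That solution is

$$
\xi^0(x)=\exp\big(q^{\mathrm c}_{11}(-\infty,x]\big)\prod_{s\le x}\kappa(s),
$$

where $q^{\mathrm c}$ is the non-atomic part of $q$. The product converges absolutely, and it is non-zero by (B). The other three solutions behave likewise, with factors $\kappa$ or $\kappa^*$.

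Evaluating at a point of continuity $x$ of $S$, we see that $D$ has a non-zero limit and that $P_j(x,\lambda)\to\Pi_j(x)$. In particular there is $\tau_0\ge0$ with $\inf_{\operatorname{Im}\lambda\ge\tau_0}|D|>0$.

**Theorem 6.1.** *Let $S$ have bounded variation and satisfy (B). Let $Z=\pi_SF$ with $F$ of bounded variation, and let $S$ and $F$ be continuous at $x$.*

*a) If $F$ has compact support, then for any $\tau_0$ as above*

$$
Z(x)=\lim_{r\to\infty}\frac1{2\pi}\int_{-r}^r\big[\Phi^+(\lambda+\mathrm i\tau_0)-\Phi^-(\lambda-\mathrm i\tau_0)\big]Z(x)\,\mathrm d\lambda .
$$

*b) Suppose that $D$ has no real zeros and is bounded away from zero for large $|\lambda|$, $\operatorname{Im}\lambda\ge0$. If $F$ is integrable, then*

$$
Z(x)=\lim_{r\to\infty}\frac1{2\pi}\int_{-r}^r(\Phi^+-\Phi^-)Z(x)\,\mathrm d\lambda-\mathrm i\sum_{\lambda_k}\operatorname*{Res}_{\lambda_k}\mathcal R(\lambda)Z(x),
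$$

*where $\lambda_k$ runs over the discrete spectrum.*

*Proof.* a) The entire function $\Phi^\pm Z-\mathcal RZ$ equals $\pi_S\int_{-\infty}^x\operatorname{Ad}U\,[S,F]\,\mathrm dy$. Integration by parts shows that it is $O(1/|\lambda|)$ in the strip $|\operatorname{Im}\lambda|\le\tau_0$. By Cauchy's theorem we may therefore replace $\Phi^\pm$ by $\mathcal R$ in the limit.

Deform the two segments into the semicircles $\lambda=\pm(\mathrm i\tau_0+r\mathrm e^{\mathrm i\vartheta})$, $0<\vartheta<\pi$. On them $\mathcal G$ is bounded, by (23). For fixed $\vartheta$ and $y\ne x$ we have $\pi_S(x)\mathcal G(x,y,\lambda)\to0$ as $r\to\infty$. Indeed, the terms with $j\ne k$ decay exponentially, and $d_j(x)\to0$.

So by (13), $\lambda\mathcal RZ(x)\to\mathrm iZ(x)$ boundedly. The integrals over the upper and lower semicircles, taken from left to right, tend to $\pi Z(x)$ and $-\pi Z(x)$. This proves a).

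b) Identity (13) remains valid, because $\mathcal G$ is bounded and $F$ vanishes at $\pm\infty$. Repeat the argument with semicircles centred at the origin. The finitely many poles contribute the residues. ∎

For smooth potentials with rapidly decreasing derivative, $D$ has a non-zero limit as $|\lambda|\to\infty$ in the closed half-plane, by the Riemann–Lebesgue lemma. Part b) with $F=Z$ is then the relation of [4], and without eigenvalues it is relation (2) of [3]. If $|q|(\mathbb R)$ is small, $D$ is uniformly close to $1$. So (2) holds as written, with a principal value at infinity, for such potentials, whether or not they are continuous.

### 6.2 Rough Potentials with Integrable Tails

Now let $S$ be admissible, with $S-S_\pm$ integrable near $\pm\infty$. On the half-line $x\le0$, the vector $\xi=\mathrm e^{\mathrm i\lambda x}\varphi$ solves

$$
\xi(x)=g_-e_1-\mathrm i\lambda\int_{-\infty}^x\mathrm e^{-\mathrm i\lambda(S_--1)(x-s)}\big(S(s)-S_-\big)\xi(s)\,\mathrm ds .
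$$

On $x\ge0$ it solves the analogous equation with $S_+$, started at $0$. Gronwall's inequality, applied to all four solutions, gives (22) with $A=C\mathrm e^{C|\lambda|}$.

We need a consequence of Hayman's theorem [15]. If $w\not\equiv-\infty$ is subharmonic and non-positive in the upper half-plane, then $w(\zeta)\ge-C|\zeta|$ on the semicircles $|\zeta|=r$, for all large $r$ outside a set of finite logarithmic measure.

**Theorem 6.2.** *Let $S$ be admissible with integrable tails, and let $D$ have no real zeros. There are radii $r_n\to\infty$ such that, for $t>0$ and integrable $Z$ with compact support,*

$$
T_tZ=\lim_{n\to\infty}\Big\{\frac1{2\pi}\int_{-r_n}^{r_n}\mathrm e^{-t\lambda^2}(\Phi^+-\Phi^-)Z\,\mathrm d\lambda-\mathrm i\sum_{|\lambda_k|<r_n}\operatorname*{Res}_{\lambda_k}\mathrm e^{-t\lambda^2}\Phi^\pm Z\Big\},
$$

*uniformly in $x$. The sign in the residue is that of $\operatorname{Im}\lambda_k$, and the discrete spectrum may be infinite.*

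*Proof.* In the sector $0<\arg\lambda<2\pi/3$, the function $\log|D|-C-C\operatorname{Re}(\lambda\mathrm e^{-\mathrm i\pi/3})$ is subharmonic, and it is non-positive for large $C$. Apply Hayman's theorem in the variable $\zeta=\lambda^{3/2}$. Do the same in the sector $\pi/3<\arg\lambda<\pi$. This gives radii $r_n\to\infty$ with $|D|\ge\exp(-Cr_n^{3/2})$ on the whole semicircle $|\lambda|=r_n$.

By (23), the integrand of (11) is $O\big(\exp(Cr_n^{3/2}-tr_n^2/2)\big)$ on the four arcs $|\lambda|=r_n$ that join $\Gamma_\pm$ to the real axis. The integrals over these arcs tend to zero. The residue theorem gives the formula, since $\mathcal RZ$ and $\Phi^\pm Z$ have the same principal parts. ∎

Thus, for these potentials, Theorems 4.1 and 5.1 are statements about the Gauss means of the classical expansion over the continuous and discrete spectrum. If $D$ has no zeros at all, $T_t$ is an average of the partial integrals of (2). Condition (iii) of Theorem 5.1 is then also necessary for the ordinary convergence of (2) on all of $\mathcal H_I$.

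## 7 Conclusions

For both $\mathrm{GMV}_\pm$ systems we have proved the following.

- The adjoint solutions are complete for every admissible potential. No derivative of the potential, no limit at infinity and no information about the spectrum is required.
- Among admissible potentials, the summed expansions converge in the mean for all square integrable functions exactly when $S\in B^{1/2}_{2,\infty}$. The obstruction is the Cartan part (10) of the Green function, which corresponds to the nonlocal part of the recursion operator.
- For potentials of bounded variation with non-degenerate jumps, the expansions converge pointwise without summation.

Two questions are left open. We have not characterized the potentials for which the unsummed expansion converges in the mean. We have also not treated those elements of $B^{1/2}_{2,\infty}$ that lack one-sided limits.
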